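\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\widehat{V}}

\begin{document}

\title[$\mathscr{W}$-entropy and reduced volume on complete Ricci flows]{$\mathscr{W}$-entropy and reduced volume on arbitrary complete ancient Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Ni asked whether the $\mathscr W$-entropy, the Nash entropy $N$ and the logarithm of the reduced volume $\widehat V$ of a $\kappa$-solution have the same large time limit. G. Xu proved this for Type I solutions, and later work extended it to ancient flows with time-wise bounded curvature and a smooth asymptotic soliton. We prove it for every complete ancient Ricci flow, with no assumption on curvature, collapsing or blow-down limits. It follows from the finite time comparison
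$N(t)\leq \ln \widehat V(t)\leq N(s)+\frac{ns}{2t}$, valid for $0<s\leq t$, in which the constant $\frac n2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} deforms a Riemannian metric by $\partial_t g=-2Rc$, and its singularities are modelled on ancient solutions, those which exist for all negative times. It is convenient to reverse time and to study the backward Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g=2Rc \qquad \text{on } M^n\times[0,T_0),\quad 0<T_0\leq\infty .
\end{equation}
The ancient case is $T_0=\infty$. The manifold $M$ is connected and has no boundary. A smooth solution is called \textbf{complete} if every $g(t)$ is complete; no curvature bound is implied. We write $B(x,r,t)$ and $d\mu_t$ for the balls and the volume element of $g(t)$, and omit $d\mu_t$ when the time is clear.

Perelman \cite{Per} attached two kinds of quantities to a base point $(y,0)$. The first kind comes from a heat equation, the second from a variational problem for curves.

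\begin{definition}
The \textbf{conjugate heat kernel} $H(x,y,t)=(4\pi t)^{-\frac n2}e^{-f}$ is the minimal positive fundamental solution, with pole $(y,0)$, of
\begin{equation}\label{che}
\partial_tH=\Delta H-RH .
\end{equation}
Its \textbf{$\W$-entropy} and \textbf{Nash entropy} are
\[
\W(t)=\int_M\big[t(|\nabla f|^2+R)+f-n\big]H\,d\mu_t,\qquad N(t)=\int_MfH\,d\mu_t-\frac n2 .
\]
\end{definition}

\begin{definition}
The \textbf{reduced distance} and the \textbf{reduced volume} are
\[
\ell(x,t)=\frac1{2\sqrt t}\inf_\gamma\int_0^t\sqrt s\,\big(R(\gamma(s),s)+|\gamma'(s)|^2_{g(s)}\big)ds,\qquad
\V(t)=\int_M(4\pi t)^{-\frac n2}e^{-\ell}\,d\mu_t ,
\]
where $\gamma$ ranges over the piecewise smooth curves with $\gamma(0)=y$ and $\gamma(t)=x$.
\end{definition}

For the linear heat equation on a static manifold with $Rc\geq0$ and maximal volume growth, Ni \cite{Ni1, Ni2} proved the analogue of
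\begin{equation}\label{Ni}
\lim_{t\to\infty}\W(t)=\lim_{t\to\infty}N(t)=\lim_{t\to\infty}\ln\V(t).
\end{equation}
He asked whether (\ref{Ni}) holds on $\kappa$-noncollapsed ancient solutions with bounded nonnegative curvature operator. For shrinking solitons the equation goes back to Cao, Hamilton and Ilmanen \cite{CHI}. Xu \cite{Xu} answered Ni's question for Type I solutions, and Y. Zhang \cite{Zh} removed the Type I assumption. Ma and Zhang \cite{MZ} weakened the curvature conditions. The most general result known to us is due to Chan, Ma and Zhang \cite[Corollary 1.2]{CMZ1}. They prove (\ref{Ni}) when the curvature is bounded on compact time intervals and some blow-down sequence, based at points where $\ell\leq\frac n2$, converges smoothly to a complete flow.

All these proofs evaluate the two sides of (\ref{Ni}) on a smooth asymptotic soliton. In general the blow-downs may be singular or may collapse. If the curvature is unbounded, even the standard proof that $\V$ is monotone, which assumes a lower Ricci bound (see \cite{Ye}), does not apply. So the following form of the question remained.

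\begin{question}
Does (\ref{Ni}) hold on every complete ancient solution?
\end{question}

Our main theorem says that it does. In the statement, $\nu$ is Perelman's $\nu$-functional, recalled in (\ref{nu}).

\begin{theorem}\label{main}
Let $(M^n,g(t))_{t\in[0,\infty)}$ be a complete backward Ricci flow and $y\in M$. Then $\W(t)$, $N(t)$ and $\ln\V(t)$ are finite for all $t>0$, their limits exist in $[-\infty,0]$, and
\[
\lim_{t\to\infty}\W(t)=\lim_{t\to\infty}N(t)=\lim_{t\to\infty}\ln\V(t)=\inf_{t\geq0}\nu(g(t)).
\]
In particular the limits do not depend on $y$.
\end{theorem}

For flows with bounded Nash entropy and time-wise bounded curvature, the relation between $\lim N$ and $\nu$ was found in \cite{CMZ1, CMZ2}. The essential point here is the equality involving $\V$. We obtain it without any blow-down, from an inequality at finite times. To our knowledge the upper bound below is new even on closed manifolds.

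\begin{theorem}\label{comp}
Let $(M^n,g(t))_{t\in[0,T_0)}$ be a complete backward Ricci flow with $R\geq-\Lambda$, where $\Lambda\geq0$. Then for $0<s\leq t<T_0$,
\begin{equation}\label{compeq}
N(t)\ \leq\ \ln\V(t)\ \leq\ N(s)+\frac{ns}{2t}+\frac{\Lambda s^2}{3t}.
\end{equation}
\end{theorem}

By a theorem of B.-L. Chen \cite[Corollary 2.5]{Chen}, complete ancient solutions have $R\geq0$. On all of them, therefore, $0\leq\ln\V(t)-N(t)\leq\frac n2$ at every time.

\begin{remark}
Both constants in the last inequality are optimal. On $\mathbb R^n$ we have $N=\ln\V=0$. On a flat torus $H\to1/\mathrm{Vol}(M)$ and $\ell\to0$ uniformly as $t\to\infty$, so $\ln\V-N\to\frac n2$. Completeness cannot be dropped from Theorem \ref{main}: on a static open Euclidean ball $H$ decays exponentially, so $N\to-\frac n2$ while $\ln\V\to-\infty$.
\end{remark}

For bounded curvature, the first inequality of (\ref{compeq}) follows quickly from Jensen's inequality and Perelman's estimate $(\partial_t+\Delta)(4t\ell)\leq2n$. For the second, we move the pole of the kernel from $y$ along a family of almost minimizing curves, average the resulting kernels, and follow the entropy of the average. The time at which this entropy is measured also moves, at a speed chosen so that the Fisher information cancels from the derivative. Minimizing $\mathcal L$-geodesics and the monotonicity of $\V$ are never used.

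Several ingredients come from earlier work. Interpolation with a moving point and a moving time is the method of F.-Y. Wang's Harnack inequalities \cite{Wang}. Topping \cite{Top} and Lott \cite{Lott} related entropy to transport along $\mathcal L$-geodesics, and Bamler \cite{Bam} estimated the dependence of the Nash entropy on the pole. Bochner formulas and gradient estimates of the kind in Proposition \ref{key} appear in Flaim and Hupp \cite{FH}. Entropy monotonicity on complete flows of unbounded curvature was recently proved by Huang and Peng \cite{HP1, HP2}, for compactly supported data. The localization devices of Section \ref{sec3} (a quadratic maximum principle, the dual formula for the Fisher information, and Dirichlet solutions as cutoffs) are found in their papers. We prove the versions that we need.

Section \ref{sec2} explains the argument for the linear heat equation on a closed manifold, where there are no analytic difficulties. Section \ref{sec3} contains the estimates for the conjugate heat kernel of a complete flow. Theorems \ref{comp} and \ref{main} are proved in Section \ref{sec4}.

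\section{Entropy and reduced volume for the linear heat equation}\label{sec2}

For a probability density $u$ on a Riemannian manifold, put
\[
E(u)=-\int_Mu\ln u,\qquad I(u)=4\int_M|\nabla\sqrt u|^2 .
\]
Whenever $H$ has mass one, in the static case as well as for the Ricci flow,
\begin{equation}\label{NE}
N(t)=E\big(H(\cdot,y,t)\big)-\frac n2\ln(4\pi et).
\end{equation}
Entropy and reduced volume are connected by Gibbs' variational principle.

\begin{lemma}\label{gibbs}
Let $l$ be a continuous function on a Riemannian manifold. If $u$ is a probability density with $u\ln u$ and $lu$ integrable, then
$E(u)-\int lu\leq\ln\int e^{-l}$.
The right side is the supremum of the left side over probability densities $u\in C_c^\infty(M)$.
\end{lemma}

\begin{proof}
The inequality is Jensen's. Let $0\leq\xi\leq1$ be a nonzero function in $C_c^\infty(M)$, let $Z=\int\xi e^{-l}$ and $u=\xi e^{-l}/Z$. Then $E(u)-\int lu=\ln Z-\int u\ln\xi\geq\ln Z$. Now approximate $l$ uniformly on the support of $\xi$ by smooth functions, and let $\xi\nearrow1$.
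\end{proof}

For $\sigma\in(0,1]$ and $r\in[0,1]$ define
\begin{equation}\label{Sb}
S(r)=r+\sigma(1-r)^2,\qquad b(r)=1-\sigma(1-r).
\end{equation}
Then $S(0)=\sigma$, $S(1)=1$, $r^2\leq S\leq1$ and $0\leq b\leq1$. Since $b-r=(1-\sigma)(1-r)$ and $S-r^2=(1-r)\big(1-(1-\sigma)(1-r)\big)$, we have
\begin{equation}\label{calc}
S'=2b-1,\qquad\int_0^1\frac{(b-r)^2}{S-r^2}\,dr=\sigma-1-\ln\sigma,\qquad\int_0^1(1-b)^2dr=\frac{\sigma^2}3 .
\end{equation}

The next proposition is only a model for Section \ref{sec4}. It is close to the entropy-cost inequalities of \cite{Wang, EKS}, and we claim no novelty for it.

\begin{prop}
Let $(M^n,g)$ be closed with $Rc\geq0$. Let $H$ be its heat kernel and $\ell(x,t)=d^2(x,y)/4t$. Then $N(t)\leq\ln\V(t)\leq N(s)+\frac{ns}{2t}$ for $0<s\leq t$.
\end{prop}

\begin{proof}
From $\Delta d^2\leq2n$ we get $\int\ell H\leq\frac n2$, and Lemma \ref{gibbs} gives the first inequality.

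For the second, rescale so that $t=1$ and $s=\sigma$. Let $\zeta$ be smooth and $\psi=e^{(h-\tau)\Delta}\zeta$ for $\tau\in[0,h]$. Let $\alpha(\tau)$ be affine with $\alpha(0)=a$, $\alpha(h)=b$. Bochner's formula gives
\[
(-\partial_\tau-\Delta)\Big(2\alpha\Delta\psi-|\nabla\psi|^2-\frac n2\alpha\alpha'\Big)=2\Big|\nabla^2\psi-\frac{\alpha'}2g\Big|^2+2Rc(\nabla\psi,\nabla\psi)\geq0 .
\]
Hence, with $\psi=e^{h\Delta}\zeta$,
\begin{equation}\label{statkey}
e^{h\Delta}\big(2b\Delta\zeta-|\nabla\zeta|^2\big)\leq2a\Delta\psi-|\nabla\psi|^2+\frac{n(b-a)^2}{2h}.
\end{equation}

Fix a smooth probability density $u$. Let $\gamma_z$ run along a minimal geodesic from $y$ to $z$ during $[0,1-\epsilon]$, and then rest at $z$. Put $h=S(r)-r^2$ and $\rho_r=\int H(\cdot,\gamma_z(r),h)u(z)\,d\mu(z)$. Apply (\ref{statkey}) with $\zeta=-\ln\rho_r$, $a=r$ and $b=b(r)$. Since $\int\rho_r\Delta\zeta=\int\rho_r|\nabla\zeta|^2=I(\rho_r)$,
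\begin{align*}
\frac d{dr}E(\rho_r)&=S'I(\rho_r)+\int\big(\langle\nabla\psi,\gamma_z'\rangle-2r\Delta\psi\big)(\gamma_z(r))\,u(z)\,d\mu(z)\\
&\leq(S'-2b+1)I(\rho_r)+\frac14\int|\gamma_z'|^2u+\frac{n(b-r)^2}{2(S-r^2)} .
\end{align*}
The first term vanishes by (\ref{calc}), and $\rho_r\to u$ uniformly as $r\to1$. Integrating and letting $\epsilon\to0$,
\[
E(u)-\int\ell(\cdot,1)u\leq E\big(H(\cdot,y,\sigma)\big)+\frac n2(\sigma-1-\ln\sigma).
\]
Lemma \ref{gibbs} and (\ref{NE}) finish the proof.
\end{proof}

\section{Estimates of the conjugate heat kernel in a complete Ricci flow}\label{sec3}

In this section $(M^n,g(t))_{t\in[0,T_0)}$ is a complete solution of (\ref{flow}) with $R\geq-\Lambda$, $\Lambda\geq 0$. The heat operator is $\Box=-\partial_t-\Delta$. If $\Box\psi=0$, the standard evolution equations are
\begin{equation}\label{evol}
\Box R=2|Rc|^2,\qquad\Box|\nabla\psi|^2=-2|\nabla^2\psi|^2,\qquad\Box\Delta\psi=2\langle Rc,\nabla^2\psi\rangle .
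\end{equation}

Let $\{\Omega_k\}$ exhaust $M$ by smooth precompact domains, with $\Omega_k=M$ if $M$ is closed. Their Dirichlet kernels increase to the minimal fundamental solution $K(x,t;z,s)$, $0\leq s<t$ (see \cite[Theorem 24.40]{RF3}). It is smooth and positive, solves (\ref{che}) in $(x,t)$ and $\Box K=0$ in $(z,s)$, and has the semigroup property. Also $H(x,y,t)=K(x,t;y,0)$. Put
\[
P_{s,t}\zeta(z)=\int_M\zeta(x)K(x,t;z,s)\,d\mu_t(x).
\]
For bounded smooth $\zeta$ this function is smooth up to $s=t$, by local parabolic regularity. The maximum principle on $\Omega_k$ gives
\begin{gather}
\int_MK(x,t;z,s)\,d\mu_s(z)\leq e^{\Lambda(t-s)},\label{dualmass}\\
P_{s,t}\big(Q(\cdot,t)\big)\leq Q(\cdot,s)\qquad\text{if }Q\geq0\text{ and }\Box Q\geq0 .\label{super}
\end{gather}

The following lemma is Chen's localization argument \cite{Chen}, in the form of \cite[Proposition 2.2]{HP1}.

\begin{lemma}\label{mp}
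Let $T<T_0$ and $c>0$. If $w$ is smooth on $M\times[0,T]$, $w(\cdot,T)\leq0$, and $\Box w\leq-cw^2$ wherever $w>0$, then $w\leq0$.
\end{lemma}

\begin{proof}
Let $d(x,t)$ be the $g(t)$-distance from $y$ to $x$. On each compact ball of $g(t_0)$, the metric $g(t)$ tends uniformly to $g(t_0)$ as $t\to t_0$. Hence $d$ is continuous and proper on $M\times[0,T]$. In particular $Rc\leq(n-1)k$ on $\{d\leq1\}$ for some $k\geq0$. By \cite[Lemma 8.3(a)]{Per}, this implies $\Box d\geq-(n-1)(\frac23k+1)$ on $\{d>1\}$ in the barrier sense.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $A\geq2$ let $\eta=\chi(d/A)^2$. Then $\Box\eta+2|\nabla\eta|^2/\eta\leq C/A$ where $\eta>0$, with $C$ independent of $A$. A positive maximum of $\eta w$ occurs at a time $t<T$, and by Calabi's trick we may treat $\eta$ as smooth there. At that point
\[
0\leq\Box(\eta w)\leq-c\eta w^2+CA^{-1}w .
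\]
So $\eta w\leq C/(cA)$ everywhere, and we let $A\to\infty$.
\end{proof}

The function $w=e^{t-T}(1-P_{t,T}1)$ lies in $[0,1]$ and satisfies $\Box w=-w\leq-w^2$. Hence
\begin{equation}\label{mass}
P_{t,T}1=1,
\end{equation}
a fact due to Kuwada and Philipowski \cite{KP}. It follows that (\ref{super}) holds for every supersolution $Q$ which is bounded below.

\begin{lemma}\label{apriori}
Let $\zeta\in C_c^\infty(M)$ and $\psi(\cdot,t)=P_{t,T}\zeta$. On $M\times[0,T]$ the function $|\nabla\psi|$ is bounded, and $R+\lambda\Delta\psi$ is bounded below, uniformly for $\lambda$ in any bounded interval.
\end{lemma}

\begin{proof}
As in \cite[Lemma 3.1]{HP2}, put $v=1+\sup\zeta^2-\psi^2\geq1$ and $w=|\nabla\psi|^2/v$. By (\ref{evol}),
\[
\Box w=-2w^2-\frac2v\Big|\nabla^2\psi+\frac{2\psi}v\,d\psi\otimes d\psi\Big|^2\leq-2w^2 .
\]
Lemma \ref{mp}, applied to $w-\sup w(\cdot,T)$, bounds $|\nabla\psi|$.

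Next let $Z=|\nabla\psi|^2-\Delta\psi-R$, a quantity of the type used in \cite{BZ}. By (\ref{evol}),
\[
\Box Z\leq-|Rc+\nabla^2\psi|^2\leq-\frac1n(R+\Delta\psi)^2 .
\]
Choose $C$ larger than $\sup|\nabla\psi|^2$ and $\sup Z(\cdot,T)$. Where $Z>C$ we have $-(R+\Delta\psi)\geq Z-C>0$, so Lemma \ref{mp} gives $Z\leq C$. Thus $R+\Delta\psi\geq-C$. Replacing $\zeta$ by $\lambda\zeta$ gives a bound for each $\lambda$. It is locally uniform because $R+\lambda\Delta\psi$ is affine in $\lambda$.
\end{proof}

We can now prove the analogue of (\ref{statkey}).

\begin{prop}\label{key}
Let $0\leq s<T<T_0$, $a,b\geq0$, $\zeta\in C_c^\infty(M)$ and $\psi=P_{s,T}\zeta$. Then
\begin{equation}\label{keyeq}
P_{s,T}\big(b^2R+2b\Delta\zeta-|\nabla\zeta|^2\big)\leq a^2R+2a\Delta\psi-|\nabla\psi|^2+\frac{n(b-a)^2}{2(T-s)} .
\end{equation}
The expression in parentheses on the left is computed with $g(T)$, and the right side with $g(s)$.
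\end{prop}

\begin{proof}
Assume first that $a,b>0$. Let $\alpha(t)$ be affine with $\alpha(s)=a$, $\alpha(T)=b$, and let $\psi(\cdot,t)=P_{t,T}\zeta$. Put
\[
Q=\alpha^2R+2\alpha\Delta\psi-|\nabla\psi|^2-\frac n2\alpha\alpha' .
\]
By (\ref{evol}), $\Box Q=2\big|\alpha Rc+\nabla^2\psi-\frac{\alpha'}2g\big|^2\geq0$. By Lemma \ref{apriori}, $Q$ is bounded below on $M\times[s,T]$. So (\ref{super}) applies and gives (\ref{keyeq}). The case $\zeta=0$ shows that $P_{s,T}R$ is finite, so we may let $a$ or $b$ tend to $0$.
\end{proof}

To move the pole we need the following domination.

\begin{lemma}\label{dom}
Let $\mathcal K\subset M$ be compact and $0<c<T_1<T_0$. For $t\in[c,T_1]$ set
\[
h_t(x)=\sup\big\{(K+|\nabla_zK|+|\partial_sK|)(x,t;z,s):\ z\in\mathcal K,\ 0\leq s\leq t-c\big\}.
\]
Then $h_t\leq C$ and $\int_Mh_t\,d\mu_t\leq C$, with $C$ independent of $t$.
\end{lemma}

\begin{proof}
Let $\mathcal K'$ be a compact neighborhood of $\mathcal K$. Interior estimates for $\Box K=0$, an equation which evolves towards decreasing $s$, give
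\[
h_t(x)\leq C\int_0^{t-c/2}\int_{\mathcal K'}K(x,t;z,s)\,d\mu_s(z)\,ds
\]
with $C$ independent of $x$ and $t$. Now use (\ref{dualmass}) and (\ref{mass}).
\end{proof}

For a compactly supported probability measure $m$ and a time $s\geq0$, consider
\begin{equation}\label{rho}
\rho(x,t)=\int_MK(x,t;z,s)\,dm(z),\qquad t>s .
\end{equation}
This is a positive solution of (\ref{che}) with mass one. By Lemma \ref{dom} it is bounded on compact subintervals of $(s,T_0)$. If $m$ has a density in $C_c^\infty(M)$, then $\rho$ is smooth and, by (\ref{dualmass}), bounded up to $t=s$. Perelman's energy is
\[
F(\rho)=I(\rho)+\int_MR\rho\ \in[-\Lambda,\infty].
\]
For $\delta>0$ we use the notation
\begin{equation}\label{not}
\Phi=\ln\Big(1+\frac\rho\delta\Big),\qquad\theta=\frac\rho{\rho+\delta},\qquad\omega=1-\frac\delta\rho\,\Phi,\qquad\zeta_j=-\xi_j^2\Phi .
\end{equation}
Here, at a fixed time $t$, the cutoffs $\xi_j\in C_c^\infty(M)$ satisfy $0\leq\xi_j\nearrow1$ and $|\nabla\xi_j|_{g(t)}\leq1/j$. Note that $\nabla\Phi=\theta\nabla\ln\rho$, that $\theta,\omega\in[0,1]$, and that $\theta,\omega\to1$ as $\delta\to0$.

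\begin{cor}\label{energy}
For $\rho$ as in (\ref{rho}),
\begin{equation}\label{F1}
F(\rho(t))\leq\frac n{2(t-s)} .
\end{equation}
In particular $I(\rho)$ and $\int|R|\rho$ are locally bounded in $t>s$. For $s<t_1<t_2$ and $a,b>0$,
\begin{equation}\label{F2}
b^2F(\rho(t_2))\leq a^2F(\rho(t_1))+\frac{n(b-a)^2}{2(t_2-t_1)} .
\end{equation}
If $dm=v^2d\mu_s$ with $v\in C_c^\infty(M)$, then (\ref{F2}) also holds for $t_1=s$.
\end{cor}

\begin{proof}
We first show that at each time $t>s$
\begin{equation}\label{dual}
I(\rho)=\sup_{\zeta\in C_c^\infty(M)}\int_M(2\Delta\zeta-|\nabla\zeta|^2)\rho .
\end{equation}
The integral equals $-\int(2\langle\nabla\zeta,\nabla\ln\rho\rangle+|\nabla\zeta|^2)\rho$, which is at most $I(\rho)$. Conversely, put $X_j=\int\xi_j^2|\nabla\rho|^2/(\rho+\delta)$. Since $\rho$ is bounded, $\Phi^2(\rho+\delta)\leq C_\delta\rho$. Expanding and using the Cauchy-Schwarz inequality,
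\[
\int_M(2\Delta\zeta_j-|\nabla\zeta_j|^2)\rho\geq X_j-\frac{C_\delta}j\big(\sqrt{X_j}+1\big).
\]
Letting $j\to\infty$ and then $\delta\to0$ proves (\ref{dual}).

Integrate (\ref{keyeq}) with $a=0$, $b=1$ against $m$. By (\ref{dual}) we obtain (\ref{F1}).

For (\ref{F2}), let $\psi=P_{t_1,t_2}\zeta$. At time $t_1$, integration by parts gives
\[
\int_M\xi_j\big(a^2R+2a\Delta\psi-|\nabla\psi|^2\big)\rho\leq a^2\int_M\xi_jR\rho+a^2I(\rho)+\frac{2a}j\sup|\nabla\psi| .
\]
By Lemma \ref{apriori}, the expression in parentheses is bounded below and the supremum is finite. Letting $j\to\infty$, the integral of this expression against $\rho(t_1)$ is at most $a^2F(\rho(t_1))$. Now integrate (\ref{keyeq}) against $\rho(t_1)$, use the semigroup property, and take the supremum over $\zeta$.
\end{proof}

\begin{lemma}\label{cut}
Let $0\leq t_1<t_2<T_0$. There are smooth compactly supported functions $\phi_k$ on $M\times[t_1,t_2]$ such that $0\leq\phi_k\nearrow1$ and
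\[
\lim_{k\to\infty}\int_{t_1}^{t_2}\int_M\big(|\nabla\phi_k|^2+|\Box\phi_k|\big)\rho\,d\mu_t\,dt=0
\]
for every smooth solution $\rho\geq0$ of (\ref{che}) on $M\times[t_1,t_2]$ with mass one at all times.
\end{lemma}

\begin{proof}
Choose $\chi_k\in C_c^\infty(\Omega_k)$ with $0\leq\chi_k\nearrow1$. Solve $\Box\eta_k=0$ on $\Omega_k$ with zero boundary values and $\eta_k(\cdot,t_2)=\chi_k$. By (\ref{mass}), $\eta_k\nearrow1$. Since $\eta_k^2$ and its gradient vanish on $\partial\Omega_k$,
\[
2\int_{t_1}^{t_2}\int_{\Omega_k}|\nabla\eta_k|^2\rho=\int_{\Omega_k}\eta_k^2\rho\,\Big|_{t_1}^{t_2}\longrightarrow0 .
\]
Take $\phi_k=\Theta(\eta_k)$, where $\Theta$ is smooth and nondecreasing, $\Theta=0$ on $[0,\frac12]$ and $\Theta(1)=1$. Then $|\nabla\phi_k|^2+|\Box\phi_k|\leq C|\nabla\eta_k|^2$.
\end{proof}

We regularize the entropy by
\[
\beta_\delta(\rho)=-\int_0^\rho\big(1+\ln(v+\delta)\big)dv,\qquad E_\delta(\rho)=\int_M\beta_\delta(\rho).
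\]
The function $\beta_\delta$ is concave and increases to $-\rho\ln\rho$ as $\delta\searrow0$. For a bounded probability density $\rho$ we have $|\beta_\delta(\rho)|\leq C_\delta\rho$. Hence $E_\delta(\rho)$ is finite and increases to $E(\rho)\in(-\infty,\infty]$.

\begin{lemma}\label{ent}
For $\rho$ as in (\ref{rho}) and $s<t_1<t_2$,
\begin{equation}\label{enteq}
E_\delta(\rho(t_2))-E_\delta(\rho(t_1))=\int_{t_1}^{t_2}F_\delta\,dt,\qquad F_\delta=\int_M\big(\theta|\nabla\ln\rho|^2+\omega R\big)\rho ,
\end{equation}
and $-\Lambda\leq F_\delta\leq F(\rho)+\Lambda$. If $m$ has a density in $C_c^\infty(M)$, then $t_1=s$ is allowed.
\end{lemma}

\begin{proof}
Since $\beta_\delta''=-1/(\rho+\delta)$ and $\beta_\delta-\rho\beta_\delta'=\omega\rho$,
\[
\frac d{dt}\int_M\phi_k\beta_\delta(\rho)=\int_M\phi_k\big(\theta|\nabla\ln\rho|^2+\omega R\big)\rho-\int_M\beta_\delta(\rho)\Box\phi_k .
\]
Integrate in time and let $k\to\infty$. The last term disappears by Lemma \ref{cut}. Since $-\Lambda\leq\omega R\leq R+\Lambda$, monotone convergence applies to the other term, and the bounds on $F_\delta$ follow.
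\end{proof}

The main result of this section is the following.

\begin{theorem}\label{NW}
The functions $fH$, $|\nabla f|^2H$ and $RH$ are integrable at each time $t>0$. Both $N$ and $\W$ are nonincreasing, $\W\leq N\leq0$, and $N$ is locally Lipschitz with $(tN)'=\W$ almost everywhere.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $U$ be a small $g(0)$-ball about $y$. Choose a smooth function $q$ which equals the squared $g(0)$-distance from $y$ on $U$, is positive away from $y$, and is constant outside a compact set. As $t\to0$ we have $\frac d{dt}\int qH=\int H\Delta q\to2n$. Therefore
\begin{equation}\label{moment}
\int_MqH\,d\mu_t=(2n+o(1))t,\qquad\int_{M\setminus U}H\,d\mu_t=O(t).
\end{equation}
Let $\bar H=(4\pi t)^{-\frac n2}e^{-q/4t}$, so that $\int_U\bar H\,d\mu_t\to1$. On $U$ we use
\[
\beta_\delta(H)\leq-H\ln H\leq-H\ln\bar H+\bar H-H,
\]
and outside $U$ we use $\beta_\delta(H)\leq\beta_\delta'(0)H$. By (\ref{moment}), for fixed $\delta$,
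\[
E_\delta(H(t))\leq\frac n2\ln(4\pi et)+o(1)\qquad\text{as }t\to0 .
\]
By Lemma \ref{ent} and (\ref{F1}), the function $E_\delta(H(t))-\frac n2\ln(4\pi et)-\Lambda t$ is nonincreasing. It is therefore nonpositive. Letting $\delta\to0$ shows that $H\ln H$ is integrable and $N(t)\leq\Lambda t$. The other integrability statements are contained in Corollary \ref{energy}.

\textbf{Step 2.} Put $D(t)=\frac n2t-t^2F(H(t))$. By (\ref{F1}), $D\geq0$. By (\ref{F2}) with $a=t_1$ and $b=t_2$, $D$ is nondecreasing. Let $\delta\to0$ in (\ref{enteq}), using dominated convergence. By (\ref{NE}), $N$ is locally Lipschitz and $N'=-D/t^2$ almost everywhere. So $N$ is nonincreasing, and Step 1 gives $N\leq0$.

By definition $\W=N-D/t$. Hence $\W\leq N$ and $(tN)'=\W$. Finally, for $t_1<t_2$,
\[
\W(t_2)-\W(t_1)=-\int_{t_1}^{t_2}\frac D{t^2}\,dt-\frac{D(t_2)}{t_2}+\frac{D(t_1)}{t_1}\leq\frac{D(t_1)-D(t_2)}{t_2}\leq0 .\qedhere
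\]
\end{proof}

\section{Comparison of reduced volume and entropy for the Ricci flow}\label{sec4}

We keep the assumptions of Section \ref{sec3} and write $L=2\sqrt t\,\ell$. The only properties of $L$ that we need come directly from its definition.

\begin{lemma}\label{HJ}
$L$ is locally Lipschitz on $M\times(0,T_0)$, $L\geq-\frac23\Lambda t^{3/2}$, and almost everywhere
\[
\partial_tL+\frac{|\nabla L|^2}{4\sqrt t}\leq\sqrt t\,R .
\]
\end{lemma}

\begin{proof}
The lower bound is clear, and $L$ is locally bounded above. Fix $(x_0,t_0)$ and precompact coordinate balls $B_1\subset B_2\subset B_3$ centered at $x_0$. Let $(x,t)$ be close to $(x_0,t_0)$, with $x\in B_1$, and let $\gamma$ be a curve whose action is within $1$ of the infimum $L(x,t)$. Since $R\geq-\Lambda$, we have $\int_{t/2}^t|\gamma'|^2\leq C$. By the Cauchy-Schwarz inequality there is $h\in(0,t_0/4)$, independent of $x,t,\gamma$, with $\gamma([t-h,t])\subset B_2$.

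For $(x',t')$ close to $(x_0,t_0)$, replace this last piece by the curve given in coordinates by
\[
\tilde\gamma\big(t-h+\lambda(t'-t+h)\big)=\gamma(t-h+\lambda h)+\lambda(x'-x),\qquad0\leq\lambda\leq1 .
\]
It stays in $B_3$, and the action changes by at most $C(|x-x'|+|t-t'|)$. By symmetry $L$ is locally Lipschitz.

At a point where $L$ is differentiable, prolonging curves with velocity $X$ gives $\partial_tL+\langle\nabla L,X\rangle\leq\sqrt t(R+|X|^2)$. Take $X=\nabla L/(2\sqrt t)$.
\end{proof}

\begin{prop}\label{lower}
For $0<t<T_0$ we have $\int_M\ell H\,d\mu_t\leq\frac n2$ and $N(t)\leq\ln\V(t)$.
\end{prop}

\begin{proof}
For $A>0$ let $w=\min\{L+\frac23\Lambda t^{3/2},A\}$. Then $0\leq w\leq A$. By Lemma \ref{HJ}, almost everywhere
\[
\partial_tw\leq\sqrt t\,(R+\Lambda)-\frac{|\nabla w|^2}{4\sqrt t}.
\]
Let $0<t_1<t_2$ and let $\phi=\phi_k$ be given by Lemma \ref{cut}. For almost every $t$,
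\begin{align*}
\frac d{dt}\int_Mw\phi^2H&=\int_M\Big[\phi^2\partial_tw-\phi\,\langle\nabla w,\phi\nabla\ln H-2\nabla\phi\rangle-w\,\Box(\phi^2)\Big]H\\
&\leq\int_M\Big[\sqrt t\,(R+\Lambda)+\sqrt t\,|\phi\nabla\ln H-2\nabla\phi|^2+A|\Box(\phi^2)|\Big]H .
\end{align*}
Integrate in time and let $k\to\infty$. By Lemma \ref{cut} and (\ref{F1}),
\[
\int_MwH\,\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\sqrt t\,\big(F(H(t))+\Lambda\big)dt\leq n\sqrt{t_2}+\frac23\Lambda t_2^{3/2}.
\]

Let $U$ and $q$ be as in (\ref{moment}). Using $g(0)$-geodesics as test curves in $U$, and $w\leq A$ outside $U$, we get $w(\cdot,t_1)\leq Cq/\sqrt{t_1}+Ct_1^{3/2}$ for small $t_1$. By (\ref{moment}), the term at $t_1$ tends to zero as $t_1\to0$. Letting $A\to\infty$ gives $\int LH\,d\mu_{t_2}\leq n\sqrt{t_2}$, which is the first claim. The second follows from (\ref{NE}) and Lemma \ref{gibbs} with $u=H$.
\end{proof}

\begin{prop}\label{upper}
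For $0<s\leq t<T_0$ we have $\ln\V(t)\leq N(s)+\frac{ns}{2t}+\frac{\Lambda s^2}{3t}$.
\end{prop}

\begin{proof}
The statement is invariant under parabolic rescaling, so we assume $t=1$ and $s=\sigma\in(0,1]$. Let $S$ and $b$ be as in (\ref{Sb}). Fix $\epsilon>0$ and a probability density $u\in C_c^\infty(M)$ with respect to $d\mu_1$.

\textbf{Step 1.} We choose the curves. In terms of the square root $r$ of the time variable, the functional defining $\ell(\cdot,1)$ is
\[
\mathcal A(\gamma)=\int_0^1\Big(r^2R(\gamma(r),r^2)+\frac14|\gamma'(r)|^2_{g(r^2)}\Big)dr .
\]
Each point $z_0$ is joined to $y$ by a smooth curve with $\mathcal A<\ell(z_0,1)+\epsilon$. Since $\ell$ is continuous, this curve belongs to a smooth family of such curves, indexed by the endpoints near $z_0$. Cover $\operatorname{supp}u$ by finitely many compact neighborhoods of this kind and pass to a Borel partition. We obtain a Borel family of smooth curves $\gamma_z$, $z\in\operatorname{supp}u$, which lie in one compact set, have uniformly bounded speed, and satisfy
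\[
\gamma_z(0)=y,\qquad\gamma_z(1)=z,\qquad\mathcal A(\gamma_z)\leq\ell(z,1)+\epsilon .
\]
Let $e(r)$ be the average of the integrand of $\mathcal A(\gamma_z)$ with respect to $u(z)\,d\mu_1(z)$. Then
\begin{equation}\label{action}
\int_0^1e(r)\,dr\leq\int_M\ell u\,d\mu_1+\epsilon .
\end{equation}
For $0\leq r\leq1$ and $r^2<T<T_0$ define
\[
\rho(x)=\rho_{r,T}(x)=\int_MK\big(x,T;\gamma_z(r),r^2\big)u(z)\,d\mu_1(z),\qquad G(r,T)=E_\delta(\rho_{r,T}),
\]
where the entropy is taken with respect to $d\mu_T$. For fixed $r$, $\rho$ has the form (\ref{rho}).

\textbf{Step 2.} We estimate $\partial_rG$. By Lemma \ref{dom}, $\rho$ is bounded and we may differentiate in $r$ under the integrals. Since $\beta_\delta'(\rho)+\Phi$ is constant and $\int\partial_r\rho\,d\mu_T=0$,
\begin{equation}\label{dG}
\partial_rG=-\int_M\Phi\,\partial_r\rho\,d\mu_T=\lim_{j\to\infty}\int_M\zeta_j\,\partial_r\rho\,d\mu_T ,
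\end{equation}
and $\partial_rG$ is locally bounded in $(r,T)$. Here $\zeta_j$ is the function (\ref{not}) at the given $(r,T)$, and from now on it is held fixed.

Let $\psi_j(\cdot,\tau)=P_{\tau,T}\zeta_j$, so that $\partial_\tau\psi_j=-\Delta\psi_j$. Then
\[
\int_M\zeta_j\,\partial_r\rho\,d\mu_T=\int_M\big(\langle\nabla\psi_j,\gamma_z'\rangle-2r\Delta\psi_j\big)\big(\gamma_z(r),r^2\big)\,u(z)\,d\mu_1(z).
\]
Use $\langle\nabla\psi_j,\gamma_z'\rangle\leq|\nabla\psi_j|^2+\frac14|\gamma_z'|^2$, and then Proposition \ref{key} on $[r^2,T]$ with $a=r$ and $b=b(r)$. The last integral is at most
\[
e(r)+\frac{n(b-r)^2}{2(T-r^2)}-\int_M\big(b^2R-2b\langle\nabla\zeta_j,\nabla\ln\rho\rangle-|\nabla\zeta_j|^2\big)\rho\,d\mu_T .
\]
Since $I(\rho)<\infty$ and $\Phi$ is bounded, $\nabla\zeta_j\to-\theta\nabla\ln\rho$ in $L^2(\rho\,d\mu_T)$. Hence
\begin{equation}\label{Gr}
\partial_rG\leq e(r)+\frac{n(b-r)^2}{2(T-r^2)}-\int_M\Big(b^2R+(2b\theta-\theta^2)|\nabla\ln\rho|^2\Big)\rho\,d\mu_T .
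\end{equation}

\textbf{Step 3.} We now move $T$ as well. By Lemma \ref{ent}, (\ref{F1}) and Step 2, $G$ is locally Lipschitz in $(r,T)$, and $\partial_TG=F_\delta$ almost everywhere. Add $(2b-1)F_\delta$ to both sides of (\ref{Gr}). The coefficient of $|\nabla\ln\rho|^2\rho$ on the right becomes $\theta^2-\theta\leq0$. The coefficient of $-R\rho$ becomes
\[
b^2-(2b-1)\omega=(1-\omega)b^2+\omega(1-b)^2,
\]
which lies between $0$ and $(1-\omega)+(1-b)^2$. Since $S'=2b-1$ and $R\geq-\Lambda$, for almost every $(r,T)$
\begin{equation}\label{transport}
\partial_rG+S'(r)\,\partial_TG\leq e(r)+\frac{n(b-r)^2}{2(T-r^2)}+\Lambda(1-b)^2+\Lambda\int_M(1-\omega)\rho\,d\mu_T .
\end{equation}

Restrict $\delta$ to the values $1/i$, $i\in\mathbb N$. By the theorems of Rademacher and Fubini, almost every $c\in(0,T_0-1)$ has the following property: for all these $\delta$ and almost every $r$, $G$ is differentiable at $(r,S(r)+c)$ and (\ref{transport}) holds there. For such $c$ we integrate along the curve $T=S(r)+c$. By (\ref{calc}) and (\ref{action}),
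\begin{equation}\label{integrated}
G(1,1+c)-G(0,\sigma+c)\leq\int_M\ell u\,d\mu_1+\epsilon+\frac n2(\sigma-1-\ln\sigma)+\frac{\Lambda\sigma^2}3+\Lambda J_\delta ,
\end{equation}
where $J_\delta=\int_0^1\int_M(1-\omega)\rho_{r,S(r)+c}\,d\mu_{S(r)+c}\,dr$. By dominated convergence, $J_\delta\to0$ as $\delta\to0$.

\textbf{Step 4.} It remains to identify the ends. At $r=0$ all poles are at $(y,0)$, so $G(0,\sigma+c)\leq E(H(\sigma+c))$. At $r=1$, $\rho$ is the solution of (\ref{che}) starting from $u$ at time $1$, so Lemma \ref{ent} gives $G(1,1+c)\geq E_\delta(u)-\Lambda c$.

In (\ref{integrated}) let $\delta\to0$, then $c\to0$, then $\epsilon\to0$. By the continuity of $N$ and (\ref{NE}),
\begin{align*}
E(u)-\int_M\ell u\,d\mu_1&\leq N(\sigma)+\frac n2\ln(4\pi e\sigma)+\frac n2(\sigma-1-\ln\sigma)+\frac{\Lambda\sigma^2}3\\
&=N(\sigma)+\frac n2\ln(4\pi)+\frac{n\sigma}2+\frac{\Lambda\sigma^2}3 .
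\end{align*}
By Lemma \ref{gibbs}, the supremum of the left side over $u$ is $\ln\V(1)+\frac n2\ln(4\pi)$.
\end{proof}

Propositions \ref{lower} and \ref{upper} prove Theorem \ref{comp}.

In the rest of this section $T_0=\infty$. Then $R\geq0$ by \cite[Corollary 2.5]{Chen}, so we take $\Lambda=0$. By Theorem \ref{NW}, $N_\infty=\lim_{t\to\infty}N(t)$ exists in $[-\infty,0]$.

\begin{prop}\label{limits}
$\displaystyle\lim_{t\to\infty}\W(t)=\lim_{t\to\infty}\ln\V(t)=N_\infty$.
\end{prop}

\begin{proof}
Since $\W$ is monotone and $(tN)'=\W$, the functions $\W$ and $N$ have the same limit. For each fixed $s$, Theorem \ref{comp} gives
\[
N_\infty\leq\liminf_{t\to\infty}\ln\V(t)\leq\limsup_{t\to\infty}\ln\V(t)\leq N(s).
\]
Now let $s\to\infty$.
\end{proof}

Finally we identify the common value. Recall that
\begin{equation}\label{nu}
\nu(g)=\inf\Big\{\tau F(v^2)+E(v^2)-\frac n2\ln(4\pi\tau)-n:\ \tau>0,\ v\in C_c^\infty(M),\ \int_Mv^2=1\Big\}.
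\end{equation}

\begin{prop}\label{sob}
$\displaystyle N_\infty=\inf_{t\geq0}\nu(g(t))$.
\end{prop}

\begin{proof}
\textbf{Step 1.} In (\ref{nu}) take $\tau=t$, and let $v$ be $\xi_j\sqrt H$ normalized in $L^2$. The integrability statements of Theorem \ref{NW} allow us to let $j\to\infty$, and we get $\nu(g(t))\leq\W(t)$. Hence $\inf_t\nu(g(t))\leq N_\infty$.

\textbf{Step 2.} We compare different poles. Let $\Gamma(z,s)=E_\delta(K(\cdot,T;z,s))$ for $T\geq s+1$. By Lemma \ref{dom}, $\Gamma$ is $C^1$. At a given $(z,s)$, form $\zeta_j$ from $\rho=K(\cdot,T;z,s)$ and put $\psi_j=P_{s,T}\zeta_j$. As in (\ref{dG}), at this point $\nabla\Gamma=\lim\nabla\psi_j$ and $\partial_s\Gamma=-\lim\Delta\psi_j$.

Apply Proposition \ref{key} with $a=b=1$ to $\lambda\zeta_j$, $\lambda\in\mathbb R$, and let $j\to\infty$. Since $R\geq0$ and $I(\rho)\leq\frac n{2(T-s)}$,
\[
\lambda^2|\nabla\Gamma|^2+2\lambda\,\partial_s\Gamma\leq R(z,s)+\frac{n(\lambda^2+2|\lambda|)}{2(T-s)} .
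\]
Take $\lambda=\pm\sqrt{T-s}$. Then $|\nabla\Gamma|+|\partial_s\Gamma|=O(T^{-1/2})$ as $T\to\infty$, uniformly in $\delta$ and on compact subsets of $M\times[0,\infty)$. Since $M$ is connected, with the same uniformity
\begin{equation}\label{poles}
\Gamma(z,s)=\Gamma(y,0)+O(T^{-1/2}).
\end{equation}

\textbf{Step 3.} Fix $s\geq0$, and let $\tau$ and $v$ be as in (\ref{nu}) for $g(s)$. Let $\rho$ be given by (\ref{rho}) with $dm=v^2d\mu_s$. By the concavity of $\beta_\delta$, $E_\delta(\rho(T))\geq\int\Gamma(z,s)\,dm(z)$. Using (\ref{poles}) and letting $\delta\to0$,
\begin{equation}\label{conc}
E(\rho(T))\geq E(H(T))-O(T^{-1/2}).
\end{equation}
Put $\alpha(t)=t-s+\tau$. By (\ref{F2}) with $t_1=s$, $a=\tau$ and $b=\alpha(t)$,
\[
F(\rho(t))\leq\frac n{2\alpha}+\frac\tau{\alpha^2}\Big(\tau F(v^2)-\frac n2\Big).
\]
Insert this in (\ref{enteq}), using $F_\delta\leq F$, and let $\delta\to0$:
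\[
E(\rho(T))-\frac n2\ln\big(4\pi e\alpha(T)\big)\leq E(v^2)-\frac n2\ln(4\pi e\tau)+\Big(1-\frac\tau{\alpha(T)}\Big)\Big(\tau F(v^2)-\frac n2\Big).
\]
As $T\to\infty$, the right side tends to the expression in (\ref{nu}). By (\ref{conc}) and (\ref{NE}), the lower limit of the left side is at least $N_\infty$. Therefore $\nu(g(s))\geq N_\infty$.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{NW} and \ref{comp} together with Propositions \ref{limits} and \ref{sob}.

\end{document}
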